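\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{\large Bogomolov type restriction theorems for strongly semistable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Bogomolov's restriction theorem is known to fail for strong semistability.
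We show that it nevertheless holds, on every smooth variety and in every
characteristic, once the dimension is large compared with the rank.

\begin{Theorem}\label{A}
Let $X$ be a smooth projective variety of dimension $n$ over an
algebraically closed field of characteristic $p>0$, with an ample divisor
$H$. Let $E$ be a strongly $H$-semistable reflexive sheaf of rank $r\ge2$,
and assume that
$$n\ge\binom{r}{\lfloor r/2\rfloor}+2 .$$
Then there is an integer $a_0$ such that $E|_D$ is strongly semistable for
every $a\ge a_0$ and every smooth divisor $D\in|aH|$.
\end{Theorem}

For ordinary stability, restriction to all smooth divisors of large degree
is due to Bogomolov and, in positive characteristic, to Langer
\cite[Theorem 5.2]{La1}. For strong semistability, Langer
\cite[Theorem 3.1]{La2} proved a restriction theorem for the \emph{generic}
hypersurface in a variety with $\mu_{\max}(\Omega_X)\le0$. Such a statement
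involves countably many conditions, so it does not exhibit any divisor
over a countable field. Sheaves of discriminant zero restrict well to all
divisors \cite{La3}, but Brenner \cite{Br1} showed that other sheaves need
not. His construction (see Example \ref{Fermat}) has two features: the rank
equals the dimension, and the degree is close to a power of $p$. Our other
two results show that neither feature is an accident.

\begin{Theorem}\label{B}
Let $X$ and $H$ be as above and assume that $T_X$ is globally generated.
Let $E$ be an $H$-stable reflexive sheaf of rank $r<n$. Then $E|_D$ is
strongly semistable for every $a>\Delta(E)H^{n-2}$ and every smooth
$D\in|aH|$.
\end{Theorem}

The condition $r<n$ is optimal. It is the same as in Maruyama's theorem
\cite{Ma} on general hyperplane sections. Behind Theorem \ref{B} is a
statement of Barth type: on any smooth subvariety of projective space of
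codimension $c$ and dimension greater than $c(r-1)$, semistable sheaves of
rank $r$ are strongly semistable (Corollary \ref{Barth}). Mehta and
Ramanathan \cite{MR} proved this implication when
$\mu_{\max}(\Omega)\le0$, whereas our varieties are usually of general
type. Frobenius pull-backs of tangent bundles of complete intersections
were studied by Noma \cite{No}.

\begin{Theorem}\label{C}
Let $S$ be a scheme of finite type over $\ZZ$ and let $\mathcal X\to S$ be
a smooth projective morphism with geometrically connected fibres of
dimension $n\ge3$ and a relatively ample line bundle $H$. Let $\mathcal E$
be a vector bundle on $\mathcal X$ with stable geometric fibres. Then there
is a constant $C\ge1$ with the following property. Let $s$ be a geometric
point of $S$ of characteristic $p>0$ such that $\mathcal E_s$ is strongly
semistable. If the interval $[a/C,Ca]$ contains none of the numbers
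$1,p,p^2,\dots$, then $\mathcal E_s|_D$ is strongly semistable for every
smooth $D\in|aH_s|$.
\end{Theorem}

Here the rank is arbitrary. The point is that $C$ does not depend on $p$,
so the excluded degrees have logarithmic density at most $2\log C/\log p$.
For $p\le C^2$ the theorem says nothing. It is false for $n=2$, by the
examples on Fermat curves in \cite{Br2}. We do not know whether the bound
in Theorem \ref{A} can be lowered to $n>r$.

The cotangent bundle of a divisor $D$ of degree $a$ has slope of order $a$,
and this is why the usual estimates for Frobenius instability are too weak.
For Theorems \ref{A} and \ref{B} we avoid this loss by working on polar
subvarieties of $D$, along which a few vector fields of $X$ are tangent to
$D$. For Theorems \ref{A} and \ref{C} we descend a line subsheaf through
arbitrarily many Frobenius morphisms, and show that the sheaf it spans has
small discriminant. The principle that Frobenius instability forces
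flatness is due to Shepherd-Barron \cite{SB} in rank two. Langer
\cite{La4} recently extended it to higher rank, for reductions of a fixed
complex bundle, by means of the holonomy groups of Balaji and Koll\'ar
\cite{BK}. We use these groups too.

\medskip

Section 1 lists the known results that we need. Section 2 deals with
sheaves of small rank and contains the proof of Theorem \ref{B}. Section 3
is about descent and extension of line subsheaves. Theorems \ref{A} and
\ref{C} are deduced from it in Sections 4 and 5.

\subsection{Notation and conventions}

Varieties are smooth, connected and projective over an algebraically closed
field $k$, which has characteristic $p>0$ unless we say otherwise. Each
carries an ample divisor $H$, and subvarieties carry its restriction.
Stability means slope stability. We write $F$ for the absolute Frobenius
morphism, $V^{(m)}=(F^m)^*V$ and $V(j)=V\otimes\cO(jH)$.

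For a torsion free sheaf $V$ of rank $w$ on a variety of dimension $d$ we
put $\Delta(V)=2wc_2(V)-(w-1)c_1(V)^2$ and use the \emph{normalized}
invariants
$$\mu(V)=\frac{c_1(V)H^{d-1}}{w\,H^d},\qquad
\delta(V)=\frac{\Delta(V)H^{d-2}}{H^d}.$$
Thus $\mu(\cO(1))=1$, and $F^*$ multiplies $\mu$ by $p$ and $\delta$ by
$p^2$. A \emph{line} in $V$ is an invertible subsheaf.

If $V$ is reflexive on $X$ and $D\in|aH|$ is smooth, then $V|_D$ is torsion
free, and we put $V_D=(V|_D)^{**}$. Since $V$ is locally free outside
codimension $3$, this operation commutes with $F^*$ and with reflexive
tensor operations, and $\mu(V_D)=\mu(V)$. If $V$ is locally free then also
$\delta(V_D)=\delta(V)$.

We call an even integer $b>0$ \emph{admissible} for $X$ if, for all
$j\ge b/2$, the divisor $jH$ is very ample and $T_X(j)$ is globally
generated. Then $2(a+b)$ is admissible for $D$, because $T_D$ is a quotient
of $(\bigwedge^2T_X)(-a)|_D$.

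\section{Preliminaries}

The sheaf $F^*V$ has a canonical connection. By Cartier's theorem
\cite[Theorem 5.1]{Ka}, a saturated subsheaf $S\subset F^*V$ is the
pull-back of a subsheaf of $V$ if and only if its \emph{second fundamental
form} $T_X\otimes S\to F^*V/S$ is zero.

\begin{Theorem}\label{RR}
{\rm(\cite[Theorem 3.23]{RR})}
Reflexive tensor products and exterior powers of strongly semistable
sheaves are strongly semistable.
\end{Theorem}

Conversely, if a tensor product is strongly semistable then clearly so are
its factors.

\begin{Theorem}\label{Bog}
{\rm(\cite[Theorem 3.2]{La1}, \cite[Theorem 1.1]{La2})}
Let $b$ be admissible for $X$ and let $V$ be semistable of rank $w$. Then
$\delta(V)\ge-w^4b^2$. If $V$ is strongly semistable then $\delta(V)\ge0$.
\end{Theorem}

\begin{Theorem}\label{numflat}
{\rm(\cite[Theorem 4.1 and Proposition 5.1]{La3})}
A strongly semistable reflexive sheaf with $c_1=0$ and $c_2H^{n-2}=0$ is a
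numerically flat vector bundle.
\end{Theorem}

Numerically flat bundles are strongly semistable on every subvariety. So,
applying the above theorems to ${\mathcal E}nd\,V$, we get:

\begin{Corollary}\label{flat}
If $V$ is reflexive and strongly semistable with $\delta(V)\le0$, then
$V_D$ is strongly semistable for every smooth $D\in|aH|$.
\end{Corollary}

\begin{Theorem}\label{rest}
{\rm(a case of \cite[Theorem 5.2]{La1})}
If $T_X$ is globally generated, $E$ is stable and reflexive, and
$a>\Delta(E)H^{n-2}$, then $E|_D$ is stable for every smooth $D\in|aH|$.
\end{Theorem}

\section{Strong semistability in small rank}

In this section $Y\subset X$ is a smooth subvariety of dimension $d$ and
codimension $c\ge1$, with normal bundle $N$. We fix an integer $h$ such
that
\begin{equation}\label{star}
T_X(h)|_Y\text{ is globally generated and }
c_c(N(h))\equiv\lambda H^c\text{ with }\lambda>0 .
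\end{equation}

The first lemma is a numerical counterpart of the vanishing theorems for
symmetric differentials in \cite{BR} and \cite{Sch}.

\begin{Lemma}\label{polar}
If $cl<d$, then every line $L\subset\Sym^e(\Omega_Y^{\oplus l})$ satisfies
$\mu(L)\le eh$.
\end{Lemma}

\begin{proof}
Put $U=H^0(T_X(h)|_Y)$. For $v\in U^l$ let $Z_v\subset Y$ be the zero
scheme of the induced section of $N(h)^{\oplus l}$. The variety
$I=\{(y,v):y\in Z_v\}$ is a vector bundle over $Y$, and it maps onto the
total space of $T_Y(h)^{\oplus l}$. Evaluating polynomials on vectors, we
therefore get a non-zero section $\varphi$ of the pull-back of $L^{-1}(eh)$
to $I$.

By (\ref{star}) no $Z_v$ is empty. As $I$ is irreducible, for general $v$
the scheme $Z_v$ has pure dimension $d-cl\ge1$, and $\varphi$ vanishes
identically on none of its components. Its class is
$c_c(N(h))^l\equiv\lambda^lH^{cl}$. Hence $(ehH-c_1(L))H^{d-1}\ge0$.
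\end{proof}

A \emph{Kronecker module} over a field $K$ is a linear map
$\beta:T\to\Hom(S,Q)$, where $T,S,Q$ are finite dimensional vector spaces.
A submodule is a pair $(S',Q')$ of subspaces with $\beta(T)S'\subset Q'$.
We define semistability and Harder--Narasimhan filtrations by the slope
$\rho=\dim S/(\dim S+\dim Q)$. Submodules of given dimensions form a
projective scheme, and a finite extension of scalars is, over $K$, a direct
sum of copies of the module. Hence semistability is an open condition and
is invariant under field extensions.

\begin{Lemma}\label{Kron}
Let $\beta$ be a semistable Kronecker module over an algebraically closed
field $K$, with $s=\dim S\ge1$ and $t=\dim Q\ge1$. If $l\ge\max(s,t)$, then
there are $v_1,\dots,v_l\in T$ for which the module given by
$\beta(v_1),\dots,\beta(v_l)$ is semistable.
\end{Lemma}

\begin{proof}
By induction it is enough to show that, if $T$ has a basis $v_0,\dots,v_m$
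with $m\ge l$, then $\beta$ is semistable on the generic hyperplane of $T$.
So we work over $K(z_1,\dots,z_m)$ and put
$\beta_i=\beta(v_i)+z_i\beta(v_0)$. Suppose that
$(\beta_1,\dots,\beta_m)$ has a submodule $(S',Q')$ of dimensions $(s',t')$
with $t'<ts'/s$. It is not a submodule for $\beta$. Hence there are
$x\in S'$ and a linear form $\xi$ on $Q$, vanishing on $Q'$, with
$\xi\beta(v_0)x=1$.

Differentiating $\xi\beta_ix=0$ with respect to $z_j$ shows that the
$m\times m$ matrices
$$\bigl((\partial_j\xi)(\beta_ix)\bigr)_{i,j}\quad\text{and}\quad
\bigl((\xi\beta_i)(\partial_jx)\bigr)_{i,j}$$
add up to minus the identity. The first has rank at most $t'$, since
$\beta_ix\in Q'$. The second has rank at most $s-s'$, since $\xi\beta_i$
vanishes on $S'$. Thus
$$m\le t'+s-s'<\frac{s'}{s}\,t+\Bigl(1-\frac{s'}{s}\Bigr)s\le l,$$
a contradiction.
\end{proof}

\begin{Proposition}\label{gap}
Let $S$ and $Q$ be torsion free sheaves on $Y$ of rank at most $l$, where
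$cl<d$. If there is a non-zero map $\beta:T_Y\otimes S\to Q$, then
$\mu_{\min}(S)-\mu_{\max}(Q)\le h$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Suppose that the generic fibre of $\beta$ is a semistable
Kronecker module. We show that $\mu(S)-\mu(Q)\le h$, whether or not the
sheaves are semistable.

Let $s$ and $t$ be their ranks. By Lemma \ref{Kron} and King's criterion
\cite[Proposition 3.1]{Ki}, there are $g>0$ and a semi-invariant of
$l$-tuples of $t\times s$ matrices, of weight $\det_Q^{gs}\det_S^{-gt}$,
which does not vanish identically on the tuples
$(\beta(v_1),\dots,\beta(v_l))$. It has degree $e=gst$, and we can choose it
with coefficients in $k$. It defines a non-zero map
$$(\det S)^{gt}\otimes(\det Q)^{-gs}\longrightarrow
\Sym^e(\Omega_Y^{\oplus l})$$
where $S$ and $Q$ are locally free, and hence on $Y$. The source has slope
$e(\mu(S)-\mu(Q))$, so Lemma \ref{polar} gives the claim.

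\medskip

\emph{Step 2.} In general, after passing to Harder--Narasimhan factors, we
can assume that the sheaves $S$ and $Q$ are semistable. The
Harder--Narasimhan filtration of the generic Kronecker module induces
filtrations of $S$ and $Q$ by saturated subsheaves. Let $(S_j,Q_j)$ be the
factors, $(s_j,t_j)$ their ranks and $\rho_1>\rho_2>\dots$ their slopes as
Kronecker modules. Put
$$x_j=s_j(\mu(S_j)-\mu(S)),\qquad y_j=t_j(\mu(Q_j)-\mu(Q)),\qquad
\gamma=\mu(S)-\mu(Q)-h,$$
where a factor of rank zero contributes zero. By Step 1,
$\gamma s_jt_j\le s_jy_j-t_jx_j$; this is also true if $s_jt_j=0$. Divide
by $s_j+t_j$ and add. Since $\sum x_j=\sum y_j=0$, we get
$$\gamma\sum_j\frac{s_jt_j}{s_j+t_j}\le\sum_j\rho_j(x_j+y_j)
=\sum_i(\rho_i-\rho_{i+1})\sum_{j\le i}(x_j+y_j)\le0,$$
the last inequality by semistability of $S$ and $Q$. If all the products
$s_jt_j$ were zero, then $(S,0)$ would be a submodule and $\beta$ would
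vanish. Hence $\gamma\le0$.
\end{proof}

\begin{Theorem}\label{small}
Assume that (\ref{star}) holds with $h\le0$ and that $c(r-1)<d$. Then every
semistable sheaf of rank $r$ on $Y$ is strongly semistable. If $h<0$, then
every stable sheaf of rank $r$ has stable Frobenius pull-backs.
\end{Theorem}

\begin{proof}
Let $E$ be semistable and suppose that $F^*E$ is not. Its maximal
destabilizing subsheaf $S$ does not descend, so the second fundamental form
of $S$ is non-zero. Proposition \ref{gap} with $l=r-1$ gives
$0<\mu(S)-\mu_{\max}(F^*E/S)\le h$, which is absurd. For the second
assertion, argue in the same way with a proper saturated subsheaf of slope
$\mu(F^*E)$. Now iterate.
\end{proof}

For $Y\subset\PP^N$ the self-intersection formula gives
$c_c(N)=(\deg Y)H^c$, so we can take $h=0$. For a complete intersection of
hypersurfaces of degrees at least $2$ we can take $h=-1$.

\begin{Corollary}\label{Barth}
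Let $Y\subset\PP^N$ be smooth of codimension $c$, with $\dim Y>c(r-1)$.
Then semistable sheaves of rank $r$ on $Y$ are strongly semistable.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{B}]
The sheaf $E|_D$ is stable by Theorem \ref{rest}. Apply Theorem \ref{small}
to $Y=D$, with $c=1$ and $h=0$.
\end{proof}

\begin{Example}\label{Fermat}
This is Brenner's construction \cite{Br1}, written on $\PP^n$. The bundle
$E=\Omega_{\PP^n}(1)$ is stable and strongly semistable of rank $n$. For
$q=p^m$, the bundle $E^{(m)}$ is the kernel of
$(x_0^q,\dots,x_n^q):\cO^{n+1}\to\cO(q)$ and has slope $-q/n$. Let
$q<a<q+q/n$, with $a$ prime to $p$. On the smooth hypersurface
$\sum x_i^a=0$, the vector $(x_0^{a-q},\dots,x_n^{a-q})$ defines a
destabilizing line $\cO(q-a)$. So Theorem \ref{B} fails for $r=n$ in every
characteristic, and intervals of the kind excluded in Theorem \ref{C} must
be excluded.
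\end{Example}

\section{Descent and extension of line subsheaves}

Let $V$ be a reflexive sheaf and put $\xi=c_1(V)/\rk V$. We call $V$
\emph{$\tau$-bounded}, for $\tau\ge0$, if there are divisors $A$ and $A'$
such that $V\otimes\cO(A)$ and $V^*\otimes\cO(A')$ are globally generated
outside codimension $2$, and $\tau H-\xi-A$ and $\tau H+\xi-A'$ are nef.
Then $F^*V$ is $p\tau$-bounded.

Given a line bundle $M$, we say that a torsion free sheaf is \emph{built
from $M$} if it has a filtration with torsion free factors of rank one,
each of which receives a non-zero map from $M$. Such a sheaf has slope at
least $\mu(M)$. The property passes to extensions. It also passes to the
torsion free target of a generically surjective map: take the saturations
of the images of the filtration.

\begin{Lemma}\label{built}
Let $V$ be a $\tau$-bounded vector bundle of rank $w$ on a surface, let
$L\subset V$ be a saturated line, and let $M=L(-e)$ with $e\ge0$. If $V$ is
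built from $M$, and $\eta=\mu(V)-\mu(M)$, then
$$\delta(V)\le6w^4\eta(2\tau+\eta).$$
\end{Lemma}

\begin{proof}
Let $0=V_0\subset\dots\subset V_w=V$ be the filtration. Its factors are
$I_{Z_i}\otimes M\otimes\cO(B_i)$, where $B_i$ is an effective divisor
containing the finite scheme $Z_i$. Put $\Gamma=\xi-c_1(M)$. Then
$w\Gamma=\sum B_i$ and $\Gamma H=\eta H^2$. Since $V$ is $\tau$-bounded and
$L$ is saturated, the class $\Gamma+\tau H$ is nef, and so are the classes
$$P_i=c_1(V/V_i)+(w-i)(\tau H-\xi)
=(w-i)\tau H+i\Gamma-\sum_{j\le i}B_j .$$
We have $-B_j\Gamma\le\tau B_jH$, and $\Gamma^2\le\eta^2H^2$ by the Hodge
index theorem. With $\kappa=w\eta(2\tau+\eta)H^2$ this gives
\begin{equation}\label{kappa}
0\le P_i\Gamma\le\kappa,\qquad 0\le P_iB_j\le wP_i\Gamma\le w\kappa .
\end{equation}

Next we bound the length of $Z_i$. Put $Q=V/V_{i-1}$. The sheaf $\cO_{Z_i}$
embeds into $Q^{**}/Q$ and is killed by the local equations of $B_i$. On a
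module of finite length, the kernel and the cokernel of an endomorphism
have equal lengths. So $\ell(Z_i)$ is at most the length of the cokernel of
$Q\to Q^{**}|_{B_i}$. Choose a map $\cO(-A)^{\oplus\rk Q}\to Q$ which is an
isomorphism at the generic points of $B_i$. Taking its determinant we get
$$\ell(Z_i)\le c_1(Q\otimes\cO(A))B_i\le P_{i-1}B_i\le w\kappa .$$

Finally, $B_i-\Gamma=P_{i-1}-P_i-\tau H$, so (\ref{kappa}) gives
$$-(B_i-\Gamma)^2\le(P_i+\tau H)B_i+P_{i-1}\Gamma\le(w+2)\kappa .$$
Therefore
$$\frac{\Delta(V)}{2w}=-\frac12\sum_i(B_i-\Gamma)^2+\sum_i\ell(Z_i)
\le3w^2\kappa .\qedhere$$
\end{proof}

The \emph{span} in $V$ of a line $L\subset V^{(j)}$ is the smallest
saturated subsheaf $T\subset V$ with $L\subset T^{(j)}$. In the next
proposition it is essential that the error $wb/p$ does not depend on $j$
and, in case (b), does not depend on $a$.

\begin{Proposition}\label{descent}
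Let $V$ be a reflexive sheaf of rank at most $w$ on a variety $Y$ of
dimension $d\ge2$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $b$ is admissible for $Y$;
\item[\rm(b)] $Y\in|aH|$ is a divisor in $X$, $b$ is admissible for $X$,
and $d\ge w+1$.
\end{enumerate}
Let $L\subset V^{(j)}$, $j\ge1$, be a saturated line with span
$T\subset V$. Then
$$\eta:=\mu(T)-\frac{\mu(L)}{p^j}+\frac{wb}{p}\ \ge\ 0 .$$
If $T$ is $\tau$-bounded, then $\delta(T)\le6w^4\eta(2\tau+\eta)$.
\end{Proposition}

\begin{proof}
\emph{Step 1.} We construct a filtration of $T^{(j)}$.

Let $T_i$ be the span of $L$ in $V^{(i)}$, so that $T_j=L$ and $T_0=T$. For
$i\ge1$ and a saturated subsheaf $S\subset V^{(i)}$, let $S^+\supset S$ be
the subsheaf for which $S^+/S$ is the saturated image of the second
fundamental form. It comes with a generically surjective map
\begin{equation}\label{sff}
T_Y\otimes S\longrightarrow S^+/S .
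\end{equation}
By Cartier's theorem, iterating $S\mapsto S^+$ leads from $T_i$ to
$F^*T_{i-1}$. We pull all these chains back to $V^{(j)}$ and omit
repetitions. The result is a filtration by saturated subsheaves
$$L=S_0\subset S_1\subset\dots\subset S_l=T^{(j)},\qquad l\le w-1,$$
in which every step is the pull-back of a step $S\subset S^+$ by some $F^e$
with $e\le j-1$.

Each $S^+/S$ has rank at most $w-1$. So there is a dense open subset $U$ of
the total space of $T_Y(b)^{\oplus(w-1)}$ such that, at every point
$(y,v_1,\dots,v_{w-1})$ of $U$, the vectors $v_i$ suffice to make all our
maps (\ref{sff}) surjective at $y$.

\medskip

\emph{Step 2.} We find a surface $\Sigma\subset Y$, cut out by general
members of a very ample linear system proportional to $H$, and sections
$v_1,\dots,v_{w-1}$ of $T_Y(b)|_\Sigma$ which send a general point of
$\Sigma$ into $U$.

In case (a) we restrict general global sections to a general complete
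intersection. In case (b) we take general
$v_1,\dots,v_{d-2}\in H^0(T_X(b))$, and we let $\Sigma$ be the zero scheme
of their normal components in $H^0(\cO_Y(a+b))$. The normal components form
a very ample linear system, since $T_X(b/2)$ is globally generated and
$(b/2)H$ is very ample. Along $\Sigma$ the $v_i$ are tangent to $Y$. As in
the proof of Lemma \ref{polar}, the incidence variety is irreducible and
maps onto the total space of $T_Y(b)^{\oplus(d-2)}$. Since $d-2\ge w-1$,
the first $w-1$ sections have the required property.

\medskip

\emph{Step 3.} The surface $\Sigma$ is smooth and connected. Being general,
it preserves exactness, torsion freeness and reflexivity for our finitely
many sheaves \cite[Corollary 1.1.14]{HL}. It also preserves $\mu$, $\delta$
and $\tau$-boundedness. Contracting (\ref{sff}) with the $v_i$ and pulling
back by $F^e$, we get generically surjective maps
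$$S_u(-p^eb)|_\Sigma^{\oplus(w-1)}\longrightarrow(S_{u+1}/S_u)|_\Sigma .$$
By induction, $S_u|_\Sigma$ is built from $L(-up^{j-1}b)|_\Sigma$. Hence
$T^{(j)}|_\Sigma$ is built from $M=L(-wp^{j-1}b)|_\Sigma$, and
$p^j\eta=\mu(T^{(j)})-\mu(M)\ge0$. The last assertion is Lemma \ref{built}
for $T^{(j)}|_\Sigma$, divided by $p^{2j}$.
\end{proof}

The second tool extends lines from a divisor to the ambient variety. It
uses the method by which Reider and Lazarsfeld study special linear series
on curves in surfaces (see \cite{Lz}). We modify a trivial bundle rather
than $V$ itself; this makes the condition on $a$ linear in $t$.

\begin{Proposition}\label{extension}
Let $b$ be admissible for $X$ and let $V$ be reflexive of rank $w$. Let
$t\ge1$ be an integer such that $\mu(V)\ge-t$ and $V^*(t)$ is generated by
$N\ge2$ sections. Put $\beta=N^3b^2$, and let $D\in|aH|$ be smooth with
$a>(2w+10)t+\beta$. Then for every saturated line $L\subset V_D$ with
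$\mu(L)\ge-t$ there is a saturated line $\widetilde L\subset V$ which
agrees with $L$ at the generic point of $D$ and satisfies
$$\mu(\widetilde L)\ge\mu(L)-\frac{25t^2+\beta}{a}.$$
\end{Proposition}

\begin{proof}
Put $e=t-\mu(L)\le2t$. The composition $\cO_X^N\to V^*(t)\to L^{-1}(t)$ is
surjective outside codimension $2$ in $D$. Hence its kernel $G$ has
$$c_1(G)=-aH,\qquad 2\ch_2(G)H^{n-2}=(a^2-2ea)H^n .$$
Let $r_i$ and $\mu_1>\dots>\mu_l$ be the ranks and slopes of the
Harder--Narasimhan factors of $G$. Then $\mu_i\le0$ and
$\sum r_i\mu_i=-a$. Theorem \ref{Bog} and the Hodge index theorem, applied
to the factors, give
\begin{equation}\label{HN}
a^2-2ea\le\sum r_i\mu_i^2+\beta .
\end{equation}
The sum is at most $a|\mu_l|$. So $|\mu_l|\ge a-5t>a/2$, and therefore
$r_l=1$. Put $e'=a-|\mu_l|\le5t$. The sum in (\ref{HN}) is also at most
$e'^2+(a-e')^2$, which gives
$$e'\le e+\frac{25t^2+\beta}{a}.$$

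Let $G'\subset G$ be the term of rank $N-1$ in the filtration, so that
$\mu(\det G')=-e'$. Let $M$ be the line bundle $(\cO_X^N/G')^{**}$. Then
$0\le\mu(M)\le e'$. As $a>e'$, the subsheaf $G'$ is saturated in $\cO_X^N$
at the generic point of $D$. Thus the two quotients $M|_D$ and $L^{-1}(t)$
of $\cO_D^N$ agree at that point.

It follows that the kernel $K$ of $\cO_X^N\to V^*(t)$ maps into $M(-a)$.
All the Harder--Narasimhan slopes of $K$ are non-positive, so
$$\mu_{\min}(K)\ge\mu(\det K)\ge-2wt>\mu(M)-a .$$
Hence $K$ maps to zero, and $\cO_X^N\to M$ factors through $V^*(t)$. We
take $\widetilde L=M^{-1}(t)$.
\end{proof}

\section{Restriction theorem in large dimension}

\begin{proof}[Proof of Theorem \ref{A}]
Put $w=\binom{r}{\lfloor r/2\rfloor}$, so that $n\ge w+2\ge4$, and let $b$
be admissible for $X$. Fix $0<i<r$. The sheaf $V=(\bigwedge^iE)^{**}$ is
strongly semistable of rank at most $w$. Taking determinants of subsheaves,
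we see that it suffices to prove the following. For large $a$ and every
smooth $D\in|aH|$, every line $L\subset V_D^{(j)}$, $j\ge0$, has
$\mu(L)\le p^j\mu(V)$.

\medskip

\emph{Step 1.} Here we treat one Frobenius pull-back at a time.

\begin{Lemma}\label{level}
Let $W$ be a semistable reflexive sheaf of rank at most $w$ on $X$. There
is a number $\tau$ such that the following holds for all large $a$ and all
smooth $D\in|aH|$. Let $T\subset W_D$ be a non-zero saturated subsheaf with
$\mu(T)>\mu(W)-1/(w^2H^n)$. Then $T=\widetilde T_D$ for a saturated
subsheaf $\widetilde T\subset W$ of slope $\mu(W)$. Moreover, $T$ is
$\tau$-bounded and $\delta(\widetilde T)\le\delta(T)+1/(2H^n)$.
\end{Lemma}

\begin{proof}
For large $a$ we have $H^u(\cO_D(-ma))=0$ for $u=1,2$ and all $m\ge1$. So
$\Pic X\simeq\Pic D$ by \cite[XII, Corollaire 3.6]{SGA2}. In particular,
two distinct slopes of sheaves of rank at most $w$, on $X$ or on $D$,
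differ by at least $1/(w^2H^n)$. Hence $\mu(T)\ge\mu(W)$.

Put $u=\rk T$. By Proposition \ref{extension}, the line $\det T$ extends to
a line $\widetilde L\subset(\bigwedge^uW)^{**}$, with
$\mu(\widetilde L)\ge u\mu(T)-O(1/a)$. The Pl\"ucker quadrics give a map
$$\widetilde L^{\,2}\longrightarrow
\Bigl({\bigwedge}^{u-1}W\otimes{\bigwedge}^{u+1}W\Bigr)^{**}$$
which vanishes along $D$. The target is fixed, so for large $a$ this map is
zero. Thus $\widetilde L=\det\widetilde T$ for a saturated subsheaf
$\widetilde T\subset W$. By discreteness of slopes,
$\mu(\widetilde T)\ge\mu(T)\ge\mu(W)$, and these are equalities because $W$
is semistable. The inclusion $\widetilde T_D\subset T$ is therefore an
isomorphism.

The sheaves $\widetilde T$ form a bounded family by Grothendieck's lemma
\cite[Lemma 1.7.9]{HL}. This provides $\tau$. It remains to compare the
discriminants. At a point $x\in D$ of codimension $3$ in $X$, the quotient
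$T/(\widetilde T|_D)$ is $H^1_x(\widetilde T|_D)$, and it embeds into
$H^2_x(\widetilde T(-a))$. By local duality its length is at most that of
${\mathcal E}xt^1(\widetilde T,\cO_X)_x$. The degree of this last sheaf in
codimension $3$ is bounded in our family. Hence
$\Delta(T)H^{n-3}\ge a\Delta(\widetilde T)H^{n-2}-O(1)$, and we divide by
$aH^n$.
\end{proof}

\emph{Step 2.} We choose finitely many Frobenius pull-backs, independently
of $D$.

Let $\tau_m$ be the number given by Lemma \ref{level} for $W=V^{(m)}$.
Choose $m^+>m$ so large that $\varepsilon_m=wb/p^{m^+-m}$ satisfies
$$\varepsilon_m<\frac1{w^2H^n},\qquad
6w^4\varepsilon_m(2\tau_m+\varepsilon_m)<\frac1{2H^n}.$$
Put $m_0=0$ and $m_{u+1}=m_u^+$. From now on $a$ is so large that Lemma
\ref{level} applies to $V^{(m_0)},\dots,V^{(m_w)}$.

\medskip

\emph{Step 3.} Suppose that a line $L\subset V_D^{(j)}$ has
$\mu(L)>p^j\mu(V)$. We can assume that $L$ is saturated and, after pulling
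it back, that $j>m_w$. Let $T_m$ be its span in $V_D^{(m)}$. The ranks of
$T_{m_0},\dots,T_{m_w}$ do not increase and lie between $1$ and $w$, so two
consecutive ones are equal. Thus, for some $m=m_u$ with $u<w$,
$$T_{m^+}=T_m^{(m^+-m)} .$$

Since $\dim D\ge w+1$, case (b) of Proposition \ref{descent} applies to
$V_D^{(m^+)}$. Let $\eta$ be the number from that proposition divided by
$p^{m^+-m}$. Then
$$0\le\eta<\mu(T_m)-\mu(V^{(m)})+\varepsilon_m .$$
By Lemma \ref{level}, $T_m=\widetilde T_D$ for a subsheaf
$\widetilde T\subset V^{(m)}$ of slope $\mu(V^{(m)})$, and $T_m$ is
$\tau_m$-bounded. So $\eta<\varepsilon_m$, and the second part of
Proposition \ref{descent} gives $\delta(T_m)<1/(2H^n)$. Hence
$\delta(\widetilde T)<1/H^n$. As $H^n\delta(\widetilde T)$ is an integer,
$\delta(\widetilde T)\le0$.

Now $\widetilde T$ is strongly semistable, being a subsheaf of the same
slope in a strongly semistable sheaf. By Corollary \ref{flat}, $T_m$ is
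strongly semistable. But $L$ destabilizes $T_m^{(j-m)}$.
\end{proof}

\section{Restriction theorem in arbitrary rank}

\begin{proof}[Proof of Theorem \ref{C}]
By noetherian induction we can assume that $S$ is integral, and it is
enough to find $C$ over a dense open subset. If $S$ has characteristic $p$,
then $C=p$ makes the assertion empty. Otherwise we embed the function field
of $S$ into $\CC$ and obtain a stable bundle $E$ of rank $r$ on a complex
variety $X$. We can replace $S$ by $\Spec R$ for any sufficiently large
finitely generated ring $R\subset\CC$. In particular we can assume that $p$
is large, and that finitely many given bundles, maps and decompositions are
defined over $R$. We can also assume that stability, global generation and
admissibility of a fixed integer $b$ persist on all geometric fibres. We
drop the index $s$ from the notation.

\medskip

\emph{Step 1.} We separate the flat part of $E$ from the rest.

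The bundle
$$P=\bigoplus_{0<i<r}\Bigl({\bigwedge}^iE\Bigr)^{\otimes r}
\otimes(\det E)^{-i}$$
is polystable of slope $0$ over $\CC$. Its reduction is strongly semistable
whenever that of $E$ is. It suffices to show that no $P_D^{(j)}$ contains a
line of positive slope. For this we can replace $X$ by a finite \'etale
cover, and $D$ by its preimage.

Polystable bundles of slope $0$ over $\CC$ form a semisimple Tannakian
category, and the group of $P$ is its holonomy group \cite{BK}. We pass to
the cover defined by its group of components. Then $P$ is associated to a
principal bundle under a connected reductive group $G$, and every
irreducible representation of $G$ gives a stable bundle of slope $0$.

Each simple factor of $G$ has an adjoint bundle, with $c_2H^{n-2}\ge0$ by
Bogomolov's inequality. Let $G_1$ be the product of the factors for which
this number is positive. Let $G_0$ be the product of the other factors and
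the connected centre. If $W$ comes from an irreducible representation, then
the trace form of the representation on ${\mathcal E}nd\,W$ is a positive
combination of the Killing forms of the simple factors that act
non-trivially. By Chern--Weil theory, $\delta(W)=0$ if $G_1$ acts
trivially, and $\delta(W)>0$ otherwise.

Call $W$ \emph{curved} if it comes from a non-trivial irreducible
representation of $G/G_0$. A curved bundle is stable, has trivial
determinant and satisfies $\delta(W)\ge1/H^n$. For $0<u<\rk W$ we have
\begin{equation}\label{wedge}
{\bigwedge}^uW=U\oplus\bigoplus_iW_i,
\end{equation}
where the $W_i$ are curved and $U$ is the trivial bundle coming from the
$G$-invariants. The fibres of $U$ contain no non-zero decomposable vector,
since such a vector would define a proper subrepresentation. After
enlarging $R$, this holds on all fibres.

In Steps 2--4 we fix a curved bundle $W$ of rank $w$, and prove that for a
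suitable $C$ all lines in all $W_D^{(j)}$ have negative slope. Choose an
integer $\tau\ge1$ such that $W$, the bundles $W_i$ in (\ref{wedge}) and
their duals become globally generated after twisting by $\tau H$. All these
bundles are then $\tau$-bounded.

\medskip

\emph{Step 2.} We find $0<\varepsilon<1$ such that, on all fibres of large
characteristic, every line $L\subset W^{(j)}$ has
$\mu(L)\le-\varepsilon p^j$.

We can assume that $L$ is saturated and $j\ge1$. Suppose that
$\mu(L)>-\varepsilon p^j$, and let $T\subset W$ be the span of $L$. Case
(a) of Proposition \ref{descent} gives
$$0\le\eta<\mu(T)+\varepsilon+wb/p .$$
If $T\ne W$, then $\mu(T)\le-1/(wH^n)$ by stability. If $T=W$, then
$\mu(T)=0$ and $1/H^n\le6w^4\eta(2\tau+\eta)$. Both are impossible for
small $\varepsilon$ and large $p$. The same argument applies to the
finitely many $W_i$, and we take one $\varepsilon$ for all of them.

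\medskip

\emph{Step 3.} By the assumption on $a$, there is $q=p^m\ge1$ with
\begin{equation}\label{window}
q<a/C\qquad\text{and}\qquad a/p<q/C .
\end{equation}
We show that, if $C$ is large, every subsheaf $T\subset W_D^{(m)}$ of rank
$u$ with $0<u<w$ satisfies
\begin{equation}\label{margin}
\mu(T)\le-\frac{\varepsilon q}{2w}.
\end{equation}

By Step 1, the line $\det T$ has a non-zero projection to some
$(W_i^{(m)})_D$. Let $L$ be the saturation of its image. If (\ref{margin})
fails, then $\mu(L)>-\varepsilon q/2$. We apply Proposition
\ref{extension} to $W_i^{(m)}$ with $t=\tau q$. Generators of $W_i^*(\tau)$
pull back to generators, so $N$ and $\beta$ depend neither on $p$ nor on
$m$. For large $C$ the condition on $a$ follows from (\ref{window}), and we
get a line in $W_i^{(m)}$ of slope greater than
$$-\frac{\varepsilon q}{2}-\frac{25\tau^2q^2+\beta}{a}
\ \ge\ -\Bigl(\frac\varepsilon2+\frac{25\tau^2+\beta}{C}\Bigr)q
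\ \ge\ -\varepsilon q .$$
This contradicts Step 2.

\medskip

\emph{Step 4.} Suppose that $L\subset W_D^{(j)}$ is a line with
$\mu(L)\ge0$. We can assume that it is saturated and that $j>m$. Let $T$ be
its span in $W_D^{(m)}$. We take $C\ge b$, so that $a\ge b$. Since $2(a+b)$
is admissible for $D$, case (a) of Proposition \ref{descent} and
(\ref{window}) give
$$0\le\eta\le\mu(T)+\frac{4wq}{C}.$$
For large $C$, inequality (\ref{margin}) now forces $T=W_D^{(m)}$. This
bundle is $\tau q$-bounded of slope $0$, so
$$\frac{q^2}{H^n}\le\delta(T)\le
6w^4\cdot\frac{4w}{C}\Bigl(2\tau+\frac{4w}{C}\Bigr)q^2 .$$
This is false for large $C$, which proves the claim made in Step 1.

Applying the claim to the curved summands in (\ref{wedge}), and enlarging
$C$, we conclude that $W_D$ is strongly semistable.

\medskip

\emph{Step 5.} We return to $P$. Let $V$ be one of its stable summands,
with highest weight $\lambda$. For sufficiently divisible $e$, the
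irreducible representation of highest weight $e\lambda$ is the tensor
product of irreducible representations of $G/G_1$ and of $G/G_0$. So
$V^{\otimes e}$ has a direct summand $V_0\otimes V_1$, where
$\delta(V_0)=0$ and $V_1$ is curved or trivial.

The map $V\to V_0\otimes V_1$ which sends $v$ to the projection of
$v^{\otimes e}$ vanishes only on the zero section. Otherwise its zeros in a
fibre would form a non-zero closed $G$-stable cone. Such a cone contains a
highest weight vector, and the map does not vanish there. After enlarging
$R$, the same holds on all fibres. Hence a line $L\subset V_D^{(j)}$ gives a
line $L^e\subset(V_0\otimes V_1)_D^{(j)}$.

On a fibre where $E$ is strongly semistable, so is the summand
$V_0\otimes V_1$ of $P^{\otimes e}$, and hence so is $V_0$. Then $(V_0)_D$
is strongly semistable by Corollary \ref{flat}, and $(V_1)_D$ is strongly
semistable by Step 4. By Theorem \ref{RR} their tensor product is strongly
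semistable of slope $0$. Therefore $\mu(L)\le0$. Only finitely many curved
bundles have been used, so one constant $C$ serves for all of them.
\end{proof}

For $n=3$, stability cannot be weakened to semistability in Theorems
\ref{B} and \ref{C}. Indeed, an extension of the ideal sheaf of a curve by
$\cO_X$ is strongly semistable, and it is destabilized on every smooth
surface containing the curve.

\end{document}
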